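\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Khatri-Rao Oblivious Subspace Embeddings\\ from Scalar Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Khatri-Rao sketch $\frac{1}{\sqrt m}A_1\odot\cdots\odot A_d$, whose factors have independent, isotropic, sub-Gaussian columns. Beretta and Musco \cite{BM} recently showed that it embeds a $k$-dimensional subspace with distortion $\eps$ and failure probability $\delta$ once $m\ge 2^{O(d)}\eps^{-2}k\log(k/(\eps\delta))^{d+1}$. They derive a tail bound for the projected columns, truncate them, control the resulting bias, and invoke the matrix Chernoff bound.

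We give a shorter, self-contained proof that needs none of these four steps. We add the columns one at a time and expand a trace power in the eigenbasis of the current sum, where the scalar H\"older and Jensen inequalities bound every term. The same calculation yields the smaller sketching dimension $2^{O(d)}k\,(\eps^{-2}\log(ek/\delta)+\eps^{-1}\log(ek/\delta)^d)$.
\end{abstract}

\section{Introduction}

Many fast algorithms for regression and low-rank approximation begin by replacing a tall matrix $M$ with a sketch $\Psi^\top M$, where $\Psi\in\R^{N\times m}$ is random and $m\ll N$ \cite{Woodruff}. If the columns of $M$ are tensor products, it pays to give the columns of $\Psi$ the same form.

\begin{definition}[Khatri-Rao product]
For matrices $A_i\in\R^{n_i\times m}$, $i\in[d]$, and $N=n_1\cdots n_d$, the \emph{Khatri-Rao product} $A_1\odot\cdots\odot A_d$ is the $N\times m$ matrix whose $t$-th column is $(A_1)_{*,t}\otimes\cdots\otimes(A_d)_{*,t}$.
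\end{definition}

The sketch $\Psi=\frac1{\sqrt m}A_1\odot\cdots\odot A_d$ can be applied to $x_1\otimes\cdots\otimes x_d$ with $O(m(n_1+\cdots+n_d))$ operations, whereas a dense sketch needs $O(mN)$. This has made it useful for polynomial kernels \cite{Ahle} and eigensolvers \cite{BGKL}, among other problems.

We take the columns of the $A_i$ to be independent, isotropic and sub-Gaussian. A random vector $g$ is \emph{isotropic} if $\E[gg^\top]=I$. For $K\ge1$, it is \emph{$K$-sub-Gaussian} if
\begin{equation}\label{eq:subg}
\norm{\inner{g}{x}}_{L_q}\le K\sqrt q\,\norm{x}_2\qquad\text{for all $x$ and all $q\ge2$},
\end{equation}
where $\norm{Z}_{L_q}=(\E|Z|^q)^{1/q}$. Condition \eqref{eq:subg} with $K=O(1)$ is one of the standard equivalent definitions of constant sub-Gaussian norm \cite[Prop.~2.5.2]{Vershynin}.

\subsection{Known Embedding Bounds for Khatri-Rao Sketches}

The question is how large $m$ must be for $\Psi$ to have the following property.

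\begin{definition}[Oblivious subspace embedding]
We call a random $\Psi\in\R^{N\times m}$ an \emph{$(\eps,\delta,k)$-OSE} if each fixed subspace $V\subseteq\R^N$ of dimension $k$ satisfies, with probability at least $1-\delta$,
\[
(1-\eps)\norm{x}_2\le\norm{\Psi^\top x}_2\le(1+\eps)\norm{x}_2\qquad\text{for all }x\in V.
\]
\end{definition}

For a single vector, that is, for $k=1$, Ahle et al.\ \cite{Ahle} obtained the Johnson-Lindenstrauss bound
\begin{equation}\label{eq:jl}
m=2^{O(d)}\left(\frac{\log(1/\delta)}{\eps^2}+\frac{\log(1/\delta)^d}{\eps}\right).
\end{equation}
A union bound over a net extends this to subspaces, but makes $m$ grow like $k^d$. For $d=2$, Bujanovi\'c, Grubi\v{s}i\'c, Kressner, and Lam \cite{BGKL} lowered the growth to $k^{3/2}$. Cama\~no, Epperly, Meyer, and Tropp \cite{CEMT} reached linear growth for the weaker subspace injection property. Beretta and Musco \cite{BM} then proved that, for every $d$, the OSE property holds when
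\begin{equation}\label{eq:bm}
m\ge2^{O(d)}\cdot\frac{k}{\eps^2}\cdot\left(\log\frac{k}{\eps\delta}\right)^{d+1}.
\end{equation}
See \cite[Sec.~15.2.2]{EKN} for a recent survey.

The proof of \eqref{eq:bm} starts from a moment bound for one column and turns it into a tail bound for the norm of the column's projection onto $V$. It then truncates all $m$ projections, integrates the tail to bound the bias this creates, and applies the upper and lower matrix Chernoff bounds, whose proof in \cite{Tropp} rests on Lieb's concavity theorem. The truncation level depends on $m$, so an implicit inequality for $m$ remains to be solved at the end.

\subsection{Our Results}

We show that a direct expansion leads from the moment bound to the embedding guarantee, with no truncation and no imported concentration theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $A_i\in\R^{n_i\times m}$, $i\in[d]$, are independent, and that each has independent, isotropic, $K$-sub-Gaussian columns. Fix $\eps,\delta\in(0,1)$ and $1\le k\le N$, and put $L=\log(ek/\delta)$. If
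\begin{equation}\label{eq:main}
m\ge(12K)^{4d}\cdot k\left(\frac{L}{\eps^2}+\frac{L^d}{\eps}\right),
\end{equation}
then $\Psi=\frac1{\sqrt m}A_1\odot\cdots\odot A_d$ is an $(\eps,\delta,k)$-OSE.
\end{theorem}

The hypotheses are those of \cite{BM}. In particular, the columns need not be centered or identically distributed, and their entries may be dependent. Theorem~\ref{thm:main} implies \eqref{eq:bm}, since the expression in parentheses is at most $2L^{d+1}/\eps^2$ and $L\le3\log(k/(\eps\delta))$.\footnote{The last inequality holds whenever $k/(\eps\delta)\ge2$, and so for all $k\ge2$. In the remaining case, the logarithm in \eqref{eq:bm} must be read, as usual, as bounded below by a positive constant. Otherwise \eqref{eq:bm} would allow $m=1$ for $k=1$ and $\eps,\delta\to1$, although one column built from factors with entries in $\{0,\pm3\}$ never embeds a coordinate axis.}
It also saves $d$ logarithmic factors in the $\eps^{-2}$ term and at least one overall. Indeed, \eqref{eq:main} is $k$ times the single-vector bound \eqref{eq:jl} at failure probability $\delta/(ek)$.

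\smallskip
\noindent\textbf{Proof Overview.}
The embedding error is a sum of $m$ independent, centered $k\times k$ matrices, one per column. We follow its partial sums with the potential $F(S)=1+\frac1k\tr S^p$, for an even $p\approx\log(k/\delta)$, and use two facts.
\begin{enumerate}
\item \textbf{A column has small moments in every direction.} Consequently, the entries of each summand $X$ have small moments in every orthonormal basis.
\item \textbf{One summand barely raises the potential.} Since $X$ is independent of the preceding sum $S$, we may work in the basis that makes $S$ diagonal. There, $\tr(S+X)^p$ is a sum of products of eigenvalues of $S$ and entries of $X$. The terms linear in $X$ have mean zero, and H\"older's inequality handles those of higher degree.
\end{enumerate}
Under \eqref{eq:main}, each column multiplies the expected potential by at most $1+p/m$. One application of Markov's inequality then controls both ends of the spectrum.

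The first fact is not new. It appears in \cite{Ahle,BM}, and we reprove it by the same tensorization argument, which goes back to Bonami \cite{Bonami}. The second has several precedents. Lata{\l}a \cite{Latala} bounds moments of scalar sums by a product with one factor per summand. Srivastava and Vershynin \cite{SV} analyze sample covariance matrices by updating a resolvent potential one sample at a time. Boedihardjo \cite{Boedihardjo} estimates trace powers one summand at a time for bounded positive semidefinite matrices. Unbounded summands can also be treated by quoting Rudelson's inequality or a matrix Rosenthal inequality \cite{Rudelson,CGT,MJCFT}, and we do not claim that \eqref{eq:main} is out of reach of those tools. Our contribution is the observation that moment bounds valid in every basis make such matrix inequalities unnecessary.

\section{Proof of the Main Theorem}

Section~\ref{sec:column} bounds the moments of one column, and Section~\ref{sec:step} bounds the effect of one summand on the potential. Section~\ref{sec:final} combines the two. All logarithms are natural.

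\subsection{A column has small moments in every direction}\label{sec:column}

The tensor structure enters only through the next lemma.

\begin{lemma}\label{lem:column}
If $g_1,\dots,g_d$ are independent, isotropic and $K$-sub-Gaussian, then $\phi=g_1\otimes\cdots\otimes g_d$ is isotropic, and
\[
\norm{\inner{\phi}{x}^2}_{L_j}\le(2K^2j)^d\,\norm{x}_2^2\qquad\text{for all $x$ and all $j\ge1$}.
\]
\end{lemma}

\begin{proof}
For $d=1$, the bound is \eqref{eq:subg} with $q=2j$. For $d>1$, write $\phi=g_1\otimes h$ and assume the lemma for $h=g_2\otimes\cdots\otimes g_d$. Independence gives $\E[\phi\phi^\top]=\E[g_1g_1^\top]\otimes\E[hh^\top]=I$. Cut $x$ into blocks $x_1,\dots,x_{n_1}$ so that $\inner{\phi}{x}=\sum_i(g_1)_i\inner{h}{x_i}$. Applying the case $d=1$ conditionally on $h$, then the triangle inequality and the bound for $h$, we get
\[
\norm{\inner{\phi}{x}^2}_{L_j}
\le2K^2j\,\Bigl\lVert\sum_i\inner{h}{x_i}^2\Bigr\rVert_{L_j}
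\le(2K^2j)^d\sum_i\norm{x_i}_2^2.\qedhere
\]
\end{proof}

\subsection{One summand barely raises the potential}\label{sec:step}

For an even integer $p\ge2$ and a symmetric $S\in\R^{k\times k}$, let $F(S)=1+\frac1k\tr S^p$. Note that $F(S)\ge1$.

\begin{lemma}\label{lem:step}
Let $X\in\R^{k\times k}$ be a random symmetric matrix with $\E X=0$. Suppose that $\norm{u^\top Xv}_{L_j}\le b_j$ for all unit vectors $u,v$ and all $j=2,\dots,p$. Then, for every fixed symmetric $S$,
\[
\E F(S+X)\le F(S)\left(1+\frac1k\sum_{j=2}^p\binom pj(kb_j)^j\right).
\]
\end{lemma}

\begin{proof}
The statement is invariant under an orthogonal change of basis, so assume $S=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$. Expand $(S+X)^p$ into words of length $p$ in the letters $S$ and $X$. The word without $X$ is $S^p$, and the words with exactly one $X$ have mean zero. By cyclicity, each of the $\binom pj$ words with $j\ge2$ letters $X$ has a trace of the form
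\[
\tr(S^{a_1}X\cdots S^{a_j}X)
=\sum_{i_1,\dots,i_j\in[k]}\lambda_{i_1}^{a_1}\cdots\lambda_{i_j}^{a_j}\,X_{i_1i_2}X_{i_2i_3}\cdots X_{i_ji_1},
\]
where $a_1,\dots,a_j\ge0$ sum to $p-j$, and $0^0=1$. H\"older's inequality gives $\E|X_{i_1i_2}\cdots X_{i_ji_1}|\le b_j^j$, and Jensen's inequality gives $\frac1k\sum_i|\lambda_i|^a\le F(S)^{a/p}$ for $0\le a\le p$. Hence the expected trace of the word is at most
\[
b_j^j\prod_{\ell=1}^j\sum_{i=1}^k|\lambda_i|^{a_\ell}
\le(kb_j)^jF(S)^{(p-j)/p}\le(kb_j)^jF(S).
\]
Sum over all words, divide by $k$, and add $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Let $p$ be the least even integer with $p\ge\log(k/\delta)$, so that $2\le p\le2L$. Put $B=(72K^2)^d$ and $\theta=Bk/(\eps m)$. Since $(12K)^{4d}=4^dB^2$, assumption \eqref{eq:main} gives $m\ge2Bkp^d/\eps$ and $m\ge2B^2kp/\eps^2$. Equivalently,
\begin{equation}\label{eq:theta}
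p^d\theta\le\frac12\qquad\text{and}\qquad\frac{2p\theta^2}{k}\le\frac1m.
\end{equation}

Fix $U\in\R^{N\times k}$ with orthonormal columns spanning the subspace to be embedded. Let $\phi_1,\dots,\phi_m$ be the columns of $A_1\odot\cdots\odot A_d$, and define
\[
X_t=\frac{8}{\eps m}\bigl(U^\top\phi_t\phi_t^\top U-I\bigr),\qquad S_t=X_1+\cdots+X_t,
\]
so that $S_0=0$ and $S_m=\frac8\eps(U^\top\Psi\Psi^\top U-I)$. The $X_t$ are independent, and they are centered by Lemma~\ref{lem:column}. For unit vectors $u,v$, the same lemma, together with the inequality $2|\inner{\phi_t}{Uu}\inner{\phi_t}{Uv}|\le\inner{\phi_t}{Uu}^2+\inner{\phi_t}{Uv}^2$, yields
\[
\norm{u^\top X_tv}_{L_j}\le\frac{8\bigl((2K^2j)^d+1\bigr)}{\eps m}
\le\frac{(24K^2j)^d}{\eps m}\le\frac\theta k\Bigl(\frac je\Bigr)^d=:b_j.
\]

We now evaluate the sum in Lemma~\ref{lem:step}. For $2\le j\le p$ we have $(j/e)^j\le j!$, and also $(j/e)^j\le p^{j-2}$ because $j^2\le e^j$. Using the first bound once and the second $d-1$ times gives
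\[
\binom pj\Bigl(\frac je\Bigr)^{dj}\le p^j\cdot p^{(d-1)(j-2)}=p^2\cdot p^{d(j-2)}.
\]
Therefore, by \eqref{eq:theta},
\[
\frac1k\sum_{j=2}^p\binom pj(kb_j)^j
\le\frac{p^2\theta^2}{k}\sum_{j\ge2}(p^d\theta)^{j-2}
\le\frac{2p^2\theta^2}{k}\le\frac pm.
\]
Lemma~\ref{lem:step}, applied conditionally on $S_{t-1}$, shows that $\E F(S_t)\le(1+p/m)\,\E F(S_{t-1})$. As $F(S_0)=1$, we conclude that $\E F(S_m)\le e^p$.

If $\norm{U^\top\Psi\Psi^\top U-I}_\op>\eps$, then $\norm{S_m}_\op>8>e^2$, and so $F(S_m)>e^{2p}/k$. By Markov's inequality, this has probability at most $ke^{-p}\le\delta$. Outside this event, every unit vector $x$ in the subspace has $\norm{\Psi^\top x}_2^2\in[1-\eps,1+\eps]$, and hence $\norm{\Psi^\top x}_2\in[1-\eps,1+\eps]$. \qed

\paragraph{AI Acknowledgement.}
The argument and the text of this note were produced by an AI system.

\end{document}
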